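\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\wsat}{wsat}
\newcommand{\WSAT}{\mathrm{WSAT}}
\newcommand{\R}{\mathcal R}
\newcommand{\T}{\mathcal T}

\title{The computational complexity of weak saturation\\ for general pattern graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that for every fixed bridgeless pattern graph $H$ it is NP-hard to compute the weak saturation number $\wsat(F,H)$ of a given host graph $F$, and even to approximate it within any constant factor. For trees we obtain a dichotomy: the problem is polynomial for paths and NP-hard for all other trees. More generally, we determine its complexity for all connected patterns with a leaf, apart from one explicit family of cacti. Our reductions simulate Horn rules and do not require a description of the copies of $H$ in the host.
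\end{abstract}

\section{Introduction}

\paragraph{Weak saturation.}
Fix a graph $H$ with at least one edge, and write $h$ for its number of vertices. A set $E$ of edges of a graph $F$ \emph{generates} an edge $e$ of $F$ if, starting from $E$, we can reach a set containing $e$ by adding finitely many edges of $F$ one at a time, each of them completing a copy of $H$. It generates a subgraph if it generates all edges of that subgraph. A spanning subgraph of $F$ that generates $F$ is \emph{weakly $H$-saturated in $F$}, and $\wsat(F,H)$ is the least number of edges in such a subgraph. We denote by $\WSAT(H)$ the problem of deciding, given $F$ and $k$, whether $\wsat(F,H)\le k$. It clearly belongs to NP.

The notion goes back to Bollob\'as~\cite{Bol68}, and the case where $F$ and $H$ are both complete was solved by algebraic methods~\cite{Lov77,Fra82,Kal85,Alo85}. Tancer and Tyomkyn~\cite{TT25} initiated the study of its complexity. Using the hardness of shellability, they showed that it is NP-hard to decide whether $\wsat(F,K_3)=|V(F)|-1$. Building on their construction, Chen and Xie~\cite{CX26} proved that $\WSAT(H)$ is NP-complete for $H=K_r$ and $H=K_{r,r}$ with $r\ge3$. They point to $C_4$ and to unbalanced complete bipartite graphs as limits of their method. To our knowledge, no other patterns were known to be hard. (By contrast, the different problem of destroying all copies of $H$ by deleting the fewest edges has been fully classified~\cite{GH26}.)

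We ask for which patterns weak saturation is hard. Our first theorem covers every pattern in which each edge lies on a cycle. This includes all cycles, all $K_{s,t}$ with $s,t\ge2$, and almost all graphs.

\begin{theorem}\label{t:bridgeless}
Let $H$ be a graph, not necessarily connected, with at least one edge and no bridge. Then $\WSAT(H)$ is NP-complete. Moreover, it is NP-hard to approximate $\wsat(F,H)$ within any constant factor.
\end{theorem}

Among patterns with a leaf, both easy and hard cases occur. A triangle in $H$ is \emph{pendant} if two of its vertices have degree $2$ in $H$. The \emph{paw} is a triangle with one leaf attached.

\begin{theorem}\label{t:leaf}
Let $H$ be a connected graph with a leaf.
\begin{enumerate}[(a)]
\item If $H$ is a path or the paw, then $\wsat(F,H)$ can be computed in polynomial time.
\item Suppose that $H$ is not a path, and that $H$ has no pendant triangle or has a cycle of length at least $4$. Then $\WSAT(H)$ is NP-complete. If in addition $H$ is not a tree, then it is NP-hard to approximate $\wsat(F,H)$ within any constant factor.
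\end{enumerate}
\end{theorem}

In particular, unless $\mathrm P=\mathrm{NP}$, the paths are the only trees for which the problem is polynomial.

The two theorems fall short of a full classification. They leave open exactly two classes of connected patterns. The first consists of the graphs with a bridge but no leaf. The second consists of the graphs, other than the paw, that have a leaf, a pendant triangle, and no cycle of length at least $4$. We also do not treat disconnected patterns with a bridge.

The main difficulty with a general pattern is that gadgets glued from copies of $H$ contain further, unintended copies. We make no attempt to avoid these. Our hosts are made of large cliques, and we show that no copy of $H$ can carry information in an unintended direction.

\paragraph{Rule systems.}
A \emph{rule system} $\R$ consists of a finite nonempty set $V$ of \emph{variables} and a set of \emph{rules} $a,b\to c$, where $a,b,c\in V$ and $c\notin\{a,b\}$. We allow $a=b$, and then write $a\to c$. A set $Z\subseteq V$ is \emph{closed} if for every rule $a,b\to c$ with $a,b\in Z$ we have $c\in Z$. The \emph{closure} $\overline Z$ of $Z$ is its smallest closed superset, and $Z$ is \emph{spanning} if $\overline Z=V$. Let $\sigma(\R)$ be the least size of a spanning set. The empty set is closed, so $\sigma(\R)\ge1$.

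\paragraph{Hardness of spanning sets.}
We reduce from the following problem, which is a form of target set selection.

\begin{theorem}[Known; compare~\cite{Che09}]\label{t:rules}
For every constant $\gamma\ge1$ it is NP-hard, given $\R$ and $k$, to distinguish the case $\sigma(\R)\le k$ from the case $\sigma(\R)>\gamma k$.
\end{theorem}

The same statement holds for the minimum size $\mu$ of a set cover~\cite{BGLR93}. For completeness we derive Theorem~\ref{t:rules} from it, using the replication idea of Chen~\cite{Che09}.

Let the sets $S_1,\dots,S_m$ cover a ground set. For every element $u$ introduce $m$ variables, the \emph{copies} of $u$, and list all these variables as $y_1,\dots,y_r$. For every $j\in[m]$ introduce variables $x_j,z_{j,1},\dots,z_{j,r}$. The rules are $x_j\to y_i$ whenever $y_i$ is a copy of an element of $S_j$, together with
\[
y_1\to z_{j,1},\qquad z_{j,i-1},y_i\to z_{j,i}\quad(2\le i\le r),\qquad z_{j,r}\to x_j .
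\]
The variables $x_j$ corresponding to a cover form a spanning set, so $\sigma\le\mu$. Now let $|Z|<\mu\le m$, and let $J$ be the set of those $j$ for which $Z$ contains $x_j$ or some $z_{j,i}$. Some element is not covered by the sets $S_j$ with $j\in J$, and one of its copies, say $y_p$, is not in $Z$. Remove from $V$ the variable $y_p$ and, for all $j\notin J$, the variables $x_j$ and $z_{j,i}$ with $i\ge p$. What remains is closed and contains $Z$. Hence $Z$ is not spanning, and $\sigma=\mu$.

Our main work is to prove the following two statements.

\begin{theorem}\label{t:aux1}
Let $H$ be as in Theorem~\ref{t:bridgeless}. From a rule system $\R$ one can construct in polynomial time a graph $F$ and an integer $M\ge1$ such that
\[
\tfrac12M\sigma(\R)\le\wsat(F,H)\le4h^2M\sigma(\R).
\]
\end{theorem}

\begin{theorem}\label{t:aux2}
Let $H$ be as in Theorem~\ref{t:leaf}(b). There is an integer $\varphi\ge0$, equal to $0$ if $H$ is not a tree, with the following property. From a rule system $\R$ with variable set $V$ one can construct in polynomial time a graph $F$ such that
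\[
\varphi|V|+\sigma(\R)\le\wsat(F,H)\le\varphi|V|+h^2\sigma(\R).
\]
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{t:bridgeless} and~\ref{t:leaf}(b)]
In Theorem~\ref{t:aux1}, the number $\wsat(F,H)$ determines $\sigma(\R)$ up to a factor of $8h^2$. In Theorem~\ref{t:aux2}, it determines $\sigma(\R)$ up to a factor of $h^2$. So both decision problems are NP-hard by Theorem~\ref{t:rules}. In the first case, and in the second case when $\varphi=0$, the numbers $\wsat(F,H)$ and $\sigma(\R)$ are proportional up to a constant factor. As $\gamma$ is arbitrary, the claims about approximation follow.
\end{proof}

We prove Theorems~\ref{t:aux1} and~\ref{t:aux2} in the next two sections, and Theorem~\ref{t:leaf}(a) in the last one.

\section{The proof of Theorem~\ref{t:aux1}}

We use only two properties of $H$: adding the missing edge of a large almost complete graph completes a copy of $H$, and every edge of $H$ lies on a cycle of length at most $h$. The host will contain $M$ simulations of $\R$ on a common vertex set, where $M$ is so large that the cost of preparing the vertices is negligible.

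First we make the rules symmetric. In a \emph{triple system} the variables are coloured $1,2,3$, and we are given triples containing one variable of each colour. Any two variables of a triple imply the third. Thus a set is closed if it meets no triple in exactly two variables.

\begin{lemma}\label{l:triples}
From $\R$ one can construct in polynomial time a triple system $\T$ such that $\frac12\sigma(\R)\le\sigma(\T)\le\sigma(\R)+2$.
\end{lemma}

\begin{proof}
Give the variables of $\R$ colour $1$, and add variables $m_2,m_3$ of colours $2,3$. For each rule $a,b\to c$ add five private variables: $d$ of colour $1$, $a',d'$ of colour $2$, and $b',d''$ of colour $3$. Add the triples
\[
\{a,a',m_3\},\quad\{b,m_2,b'\},\quad\{d,a',b'\},\quad\{d,d',m_3\},\quad\{d,m_2,d''\},\quad\{c,d',d''\}.
\]
From $a,b,m_2,m_3$ we derive the five private variables and $c$. This proves the upper bound.

Let $Z'$ span $\T$. Let $Z$ consist of $Z'\cap V$ and of the premises $a,b$ of every rule that has a private variable in $Z'$. Then $|Z|\le2|Z'|$. Extend the closure $\overline Z$ in $\R$ by $m_2,m_3$ and, for each rule, by $a'$ if $a\in\overline Z$, by $b'$ if $b\in\overline Z$, and by $d,d',d''$ if $a,b\in\overline Z$. The resulting set contains $Z'$ and meets no triple in exactly two variables. So it contains all variables, and $\overline Z=V$.
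\end{proof}

The next lemma is a standard greedy construction in the spirit of Erd\H os and Sachs~\cite{ES63}.

\begin{lemma}\label{l:base}
Given $D\ge1$, one can construct in time polynomial in $D$ a graph $B$ on some number $n$ of vertices that is the edge-disjoint union of $M\ge Dn$ triangles and has no other cycle of length at most $h$.
\end{lemma}

\begin{proof}
Let $\Delta=6D$ and start with $n=4(2\Delta)^{h+1}$ isolated vertices. As long as possible, choose three vertices at pairwise distances greater than $h$, each lying in fewer than $\Delta$ triangles, and join them by a triangle. Any other new cycle contains an old path between two of the three vertices, so it is longer than $h$. At the end, the vertices lying in fewer than $\Delta$ triangles are covered by two balls of radius $h$. Each ball has at most $(2\Delta)^{h+1}$ vertices. Hence at least $n/2$ vertices lie in $\Delta$ triangles, and $M\ge\Delta n/6=Dn$.
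\end{proof}

\paragraph{The host graph.}
Let $X$ be obtained from the incidence graph of the variables and triples of $\T$ by replacing every edge with a path of length $h$. For a variable $x$, let $X_x$ be the subgraph consisting of the vertex $x$ and all these paths starting at $x$, including their ends. It is connected, and the graphs $X_x$ and $X_y$ are disjoint if $x\ne y$ have the same colour. We will use the following property.
\begin{enumerate}
\item[($*$)] If a connected subgraph of $X$ has at most $h$ vertices, then either it meets $X_x$ for only one $x$, or all $x$ for which it meets $X_x$ belong to one triple.
\end{enumerate}
Indeed, the first alternative holds if the subgraph contains no vertex representing a triple. If it contains such a vertex $t$, then it stays on the three paths starting at $t$ and does not reach their other ends.

Apply Lemma~\ref{l:base} with $D=|V(X)|+|E(X)|$, and colour the edges of each triangle of $B$ with $1,2,3$. Define a graph $Q$ on $V(B)\times V(X)$ with two kinds of edges.
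\begin{itemize}
\item The \emph{fibre edges} are the edges $(v,p)(v,q)$ with $v\in V(B)$ and $pq\in E(X)$.
\item Let $\theta$ be a triangle of $B$, let $x$ be a variable of $\T$, and let $uv$ be the edge of $\theta$ that has the colour of $x$. The \emph{class} $E(\theta,x)$ consists of the edges $(u,p)(v,q)$ such that $p=q\in V(X_x)$ or $pq\in E(X_x)$.
\end{itemize}
The classes are nonempty and pairwise disjoint. To obtain $F$, replace each vertex of $Q$ by a clique on $h$ vertices, and each edge by the complete bipartite graph between the two cliques. The edges of this bipartite graph are said to lie \emph{over} the edge of $Q$. By Lemma~\ref{l:triples}, it suffices to prove
\[
M\sigma(\T)\le\wsat(F,H)\le h^2M(\sigma(\T)+1).
\]

\begin{proof}[Proof of the upper bound]
Let $Z$ be a smallest spanning set of $\T$. Take all edges inside the cliques and all edges over fibre edges. These are at most $h^2Dn\le h^2M$ edges. For every $\theta$ and every $x\in Z$, take also the $h^2$ edges over one edge of $E(\theta,x)$.

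Call an edge of $Q$ \emph{full} if all edges over it are generated. If $\alpha\beta$ and $\beta\gamma$ are full and $\alpha\gamma\in E(Q)$, then $\alpha\gamma$ is full. Indeed, an edge over $\alpha\gamma$ completes a $K_{h+2}$ together with the clique of $\beta$.

Within a class, the edge $(u,p)(v,q)$ with $p\neq q$ forms a triangle with $(u,p)(v,p)$ and a fibre edge. It also forms one with $(u,q)(v,q)$ and a fibre edge. Since $X_x$ is connected, one full edge makes its entire class full. Finally, if $t=\{x,y,z\}$ is a triple and $\theta=uvw$, then the triangle on $(u,t),(v,t),(w,t)$ has one edge in each of $E(\theta,x)$, $E(\theta,y)$ and $E(\theta,z)$. So for each $\theta$ the set of variables $x$ with $E(\theta,x)$ full is closed and contains $Z$. Hence all of $F$ is generated.
\end{proof}

\begin{proof}[Proof of the lower bound]
Let $G$ be weakly $H$-saturated in $F$. Let $Z_\theta$ be the set of variables $x$ such that $G$ has an edge over the class $E(\theta,x)$. Call an edge of $F$ \emph{bad} if it lies over a class $E(\theta,x)$ with $x\notin\overline{Z_\theta}$. We show that there are no bad edges. Then each $Z_\theta$ is spanning, and $|E(G)|\ge M\sigma(\T)$ follows.

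No edge of $G$ is bad. Suppose that $e$ is the first bad edge added in a saturation process, and that it lies over $E(\theta,x)$. As $H$ has no bridge, $e$ lies on a cycle $\Gamma$ of length at most $h$ with no other bad edge. The projection of $\Gamma$ to $X$ is a connected subgraph with at most $h$ vertices, and it meets $X_y$ whenever $\Gamma$ has an edge over $E(\theta,y)$. The projection of $\Gamma$ to $B$, ignoring stationary steps, is a closed walk of length at most $h$. Let $uv$ be the edge of $\theta$ to which $e$ projects.

Suppose that a second edge of $\Gamma$ projects to $uv$. It lies over a class $E(\theta,y)$, where $y$ has the colour of $x$. Since that edge is not bad, $y\ne x$. This contradicts ($*$).

So the walk uses $uv$ exactly once, and it therefore contains a cycle through $uv$. By Lemma~\ref{l:base} this cycle is $\theta$. Thus $\Gamma$ has edges over $E(\theta,y)$ and $E(\theta,z)$, where $y$ and $z$ have the other two colours. These edges are not bad, so $y,z\in\overline{Z_\theta}$. By ($*$), the set $\{x,y,z\}$ is a triple. Hence $x\in\overline{Z_\theta}$, a contradiction.
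\end{proof}

\section{The proof of Theorem~\ref{t:aux2}}

Throughout this section $H$ is connected, has a leaf, and is not a path. It will be convenient to allow countably infinite cliques in auxiliary graphs. We start with two observations.
\begin{enumerate}[(O1)]
\item Inside a complete graph, any copy of $K_h$ generates all edges.
\item Let $C$ be an infinite clique in a graph, and let $E$ be a set of edges. Let $W$ be a finite set of vertices of $C$ that includes all vertices of $C$ incident with $E$ and all those with a neighbour outside $C$. If $E$ generates an edge of $C-W$, then $E$ generates $C$.
\end{enumerate}
For (O1), an edge with exactly one end in the $K_h$ can serve as the edge at a leaf of $H$. After these edges are added, every remaining edge completes a $K_h$. For (O2), all edges of $C-W$ are generated by symmetry, and (O1) applies.

\paragraph{Links and gates.}
A \emph{link} is a finite graph $\Lambda$ with two disjoint nonempty vertex sets $S$ and $T$, its \emph{source} and \emph{target}, such that the following holds. If $A$ is an infinite clique with $V(A)\cap V(\Lambda)=S$, then $A$ generates $\Lambda$ in $A\cup\Lambda$.

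Given a link, a \emph{gate} consists of an infinite clique $C$, copies $\Lambda_1,\dots,\Lambda_q$ of the link (where $q\ge0$), and an infinite clique $A_i$ glued onto the source $S_i$ of each $\Lambda_i$. The targets $T_i$ lie in $C$ and may overlap. There are no other identifications of vertices.

The \emph{cost} of the gate is the least number of edges that, together with $A_1,\dots,A_q$, generate $C$. It is finite by (O1). Since the links are generated anyway, these edges may be chosen in $C$. Let $\varphi$ be the minimum cost over all gates.

There is just one gate with $q=1$; we write it as $A\cup\Lambda\cup C$. Its cost is the \emph{forward cost} of the link. The \emph{backward cost} is the least number of edges that, together with $C$, generate $A$ in the same graph. We call the link \emph{useful} if its forward and backward costs both exceed $\varphi$. Informally, several copies of a useful link achieve more than one copy can achieve in either direction.

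Theorem~\ref{t:aux2} follows from the next three lemmas.

\begin{lemma}\label{l:tree}
If $H$ is a tree, then it has a useful link.
\end{lemma}

\begin{lemma}\label{l:cycle}
If $H$ is as in Theorem~\ref{t:leaf}(b) and is not a tree, then it has a useful link with $\varphi=0$.
\end{lemma}

\begin{lemma}\label{l:sim}
If $H$ has a useful link, then from $\R$ one can construct in polynomial time a graph $F$ with $\varphi|V|+\sigma(\R)\le\wsat(F,H)\le\varphi|V|+h^2\sigma(\R)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{l:tree}]
Let $k$ be the maximum, over the leaves of $H$, of the distance to the nearest vertex of degree at least $3$. Let $\Lambda$ be a path of length $k$ from $s$ to $t$, with $S=\{s\}$ and $T=\{t\}$. This is a link: its edges are generated in order, each serving as the edge at a leaf that attains the maximum. By symmetry the forward and backward costs are equal. So it suffices to find a gate that is cheaper than $A\cup\Lambda\cup C$.

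Let $P\subseteq E(C)$ be a smallest set that together with $A$ generates $C$. In the corresponding process, let $e$ be the first edge of $C$ that is added, and let $H'$ be a copy of $H$ that it completes. The edges of $H'$ in $C$ form a tree $J$, and $E(J)\setminus\{e\}\subseteq P$.

The tree $J$ has at least two edges. Otherwise $e$ would join $t$ to a leaf of $H'$, and all vertices of degree at least $3$ in $H'$ would lie in $A$. They would all be at distance greater than $k$ from this leaf, contrary to the choice of $k$.

Let $y\ne t$ be a leaf of $J$, with neighbour $z$. Then $y$ is also a leaf of $H'$. Choose an edge $g\in E(J)\setminus\{e\}$ such that $zy\in\{e,g\}$. Attach a second link with target $\{z\}$, and start from $P\setminus\{g\}$. Both links are generated. Replace $y$ in $H'$ by the neighbour of $z$ on the second link. In the resulting copy of $H$, only the edge of $\{e,g\}$ other than $zy$ is missing, so this edge is generated. Then $zy$ completes $H'$. We have recovered $P$, so the new gate has cost at most $|P|-1$.
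\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:cycle}]
The idea is to let the process run in an $H$-free graph until it stops, and to place the target where it stops.

Let $r=3$ if $H$ has a pendant triangle, and let $r=2$ otherwise. Let $U$ be the infinite connected graph in which every block is a $K_r$ and every vertex lies in exactly $h+1$ blocks. Our assumptions imply that $U$ contains no copy of $H$. Fix a root $o$ of $U$. The \emph{children} of a vertex are its neighbours that are farther from $o$. Every vertex has at least $h$ children.

Attach a clique $K$ on $h+1$ vertices that meets $U$ in $o$, and put $S=V(K)\setminus\{o\}$. Let $\Lambda$ be the graph formed by all edges that $K$ generates in $K\cup U$. Every copy of $H$ in $K\cup U$ has an edge in $K$. Hence $\Lambda$ is finite, and the graph generated so far is connected at each stage of the process. By (O1), a clique $A$ glued onto $S$ generates $K$, and hence $\Lambda$. Whenever a copy of $H$ uses vertices of $A$, we may move all of them into $S$. We will do so without further comment.

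Call a vertex of $U$ \emph{hot} if $\Lambda$ contains an edge from it to a child. By symmetry, $\Lambda$ then contains all such edges. The root is hot because $H$ has a leaf. Let $v$ be a hot vertex farthest from $o$. Let $x$ be a child of $v$ and, if $r=3$, let $vxy$ be the triangle of $U$ containing $vx$. No child of $v$ is hot. In each of the following two cases we choose $T$ so that the forward cost is positive and $\varphi=0$.

\smallskip
\emph{Case 1: $r=2$, or $r=3$ and $xy\notin E(\Lambda)$.} Put $T=\{v\}$. In this case all children of $v$ are leaves of $\Lambda$. We claim that in $A\cup\Lambda\cup C$ the clique $A$ generates no edge of $C-v$. Suppose that $pp'$ is the first such edge, and that it completes a copy $H'$ of $H$. All other edges of $H'$ in $C$ contain $v$. So the vertices of $H'$ in $C-\{v,p,p'\}$ are leaves adjacent to $v$, and we may redistribute these leaves, together with those that are children of $v$, freely among the children of $v$.

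If $r=3$, we move $p,p'$ to $x,y$ and conclude that $xy\in E(\Lambda)$. If $r=2$, then $H$ has no pendant triangle, so $H'$ contains just one of $vp$ and $vp'$, say $vp$. We move $p$ to $x$ and $p'$ to a child of $x$, and conclude that $x$ is hot. Both conclusions are false, so the forward cost is positive.

Now consider the first edge from $v$ to a child that was added in the construction of $\Lambda$. That child was a leaf of the completed copy of $H$, and it can be replaced by any vertex of $C-v$. Thus in any gate a link generates all edges of $C$ at its target. A gate with $h$ distinct targets therefore has cost $0$, by (O1).

\smallskip
\emph{Case 2: $r=3$ and $xy\in E(\Lambda)$.} Put $T=\{x,y\}$. Suppose that $A$ generates an edge of $C$ other than $xy$. The first such edge must join $x$ or $y$ to a previously isolated vertex, which is a leaf of the completed copy of $H$. Replacing this leaf by a child shows that $x$ or $y$ is hot, a contradiction. So the forward cost is positive. On the other hand, a gate whose targets are all the pairs in a set of $h$ vertices has cost $0$, by (O1).

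\smallskip
If the backward cost is positive as well, we are done. Otherwise $C$ generates $A$, and finitely many vertices of $A$ suffice to generate a $K_h$ in $A$. Take two disjoint copies $\Lambda,\tilde\Lambda$ of the link, and glue their sources onto one sufficiently large finite clique $L$. Let $\Lambda'$ be the resulting graph, with source $\tilde T$ and target $T$.

An infinite clique glued onto $\tilde T$ generates $L$, and then both $\Lambda$ and $\tilde\Lambda$. So $\Lambda'$ is a link, and it still has a gate of cost $0$. Its forward cost is positive, because $L$, $\tilde\Lambda$ and the clique on $\tilde T$ together form a subgraph of an infinite clique glued onto $S$. By symmetry, its backward cost is positive too.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:sim}]
Among the gates of cost $\varphi$, fix a gate $\Gamma$ with the fewest links. The gate without links costs at least the forward cost, so $\Gamma$ has $q\ge2$ links. Let $\ell=8\varphi+h+5$, and let $N\ge h$ be a sufficiently large constant depending only on $H$ and $\Gamma$.

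\smallskip
\emph{The host graph.} For every variable $x$ we construct a graph $B_x$ out of disjoint cliques of size $N$, called \emph{layers}. It has a central layer $W_0$ and a number of \emph{arms}. An arm consists of its own layers $W_1,\dots,W_\ell$, with $W_{i-1}$ completely joined to $W_i$ for $1\le i\le\ell$.

For every rule $a,b\to c$, give $B_c$ a new \emph{input arm}. Attach $q$ new copies of $\Lambda$ whose targets lie in the last layer of this arm, arranged as in $\Gamma$. Place the source of the first copy in the last layer of a new \emph{output arm} of $B_a$. Place the source of each of the other $q-1$ copies in the last layer of its own new output arm of $B_b$. This defines $F$.

Let $E_x$ consist of the edges of $B_x$ and the edges of all links with source in $B_x$, except for the edges inside their targets. The sets $E_x$ partition $E(F)$.

\smallskip
\emph{The upper bound.} By (O1), a $K_h$ in any layer of $B_x$ generates $B_x$. For large $N$ it then generates all links with source in $B_x$. Let $Z$ be a smallest spanning set, and take a $K_h$ in the central layer of $B_x$ for each $x\in Z$.

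Derive the remaining variables one at a time. If $c$ is derived by the rule $a,b\to c$, take $\varphi$ edges in the last layer of the corresponding input arm, arranged as an optimal set for $\Gamma$. Generating a $K_h$ in the clique $C$ of $\Gamma$ involves only finitely many vertices. So for large $N$ these edges, together with $B_a$ and $B_b$, generate $B_c$. In total we have used at most $\varphi|V|+h^2|Z|$ edges.

\smallskip
\emph{The lower bound.} Let $G$ be weakly $H$-saturated in $F$, and fix a saturation process. Put $G_x=E(G)\cap E_x$ and $Z=\{x:|G_x|>\varphi\}$. We will show that $|G_x|=\varphi$ for all $x\notin Z$, and that $Z$ is spanning. This gives $|E(G)|\ge\varphi|V|+\sigma(\R)$.

Let $x\notin Z$. Call a vertex of $B_x$ \emph{special} if it belongs to a link or to an edge of $G_x$. Let $e_x$ be the first edge of $B_x$ with no special end that is added, and let $\tau(x)$ be the step at which this happens.

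At most $2\varphi$ vertices are special because of $G_x$. So each arm has four consecutive layers without special vertices. The vertices of the middle two layers are isolated before step $\tau(x)$, and an added edge never joins two isolated vertices. Hence no edge between the middle two layers is present up to and including step $\tau(x)$. Cutting every arm between these layers divides $V(B_x)$ into a central part and one \emph{outer part} for each arm. Let $R$ be the part that contains $e_x$.

We compare the process near $R$ with a process in a model graph $Y$. To form $Y$, extend $R$ to an infinite clique $C_R$, keep the links attached to $R$, and glue an infinite \emph{far clique} onto the other end of each of these links. There are three possibilities:
\begin{enumerate}[(i)]
\item $R$ is central, and $Y$ is the gate without links.
\item $R$ lies on an output arm, and $Y=A\cup\Lambda\cup C$ with $C_R$ in the role of $A$.
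\item $R$ lies on an input arm, and $Y=\Gamma$.
\end{enumerate}
Let $Y_0$ consist of $R$ and the vertices of the links attached to it. Let $P$ be the set of edges of $G_x$ inside $Y_0$. We claim that $P$ and the far cliques generate, in $Y$, every edge inside $Y_0$ that is present in $F$ after step $\tau(x)$.

An edge of $G$ inside $Y_0$ belongs to $P$, lies in a far clique, or lies in a link whose source carries a far clique. So the claim holds for these edges. For the added edges we use induction on the step. Let $H'$ be a copy of $H$ completed by an edge inside $Y_0$ at or before step $\tau(x)$. No edge of $H'$ joins $R$ to the rest of $B_x$. Hence a component of $H'-Y_0$ can be adjacent in $H'$ only to the far ends of the links. It is adjacent to only one of them: in case (iii), a path between two different sources that avoids the rest of $Y_0$ must traverse a whole arm, and $\ell>h$. We may therefore move each component into the appropriate far clique. This gives a copy of $H$ in $Y$ and completes the induction.

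In particular $e_x$ is generated in $Y$, and by (O2) so is $C_R$. Since $|P|\le\varphi$ and the link is useful, cases (i) and (ii) are impossible. So (iii) holds, and $|P|\ge\varphi$. We conclude that, for every $x\notin Z$,
\begin{equation}\label{e:normal}
|G_x|=\varphi,\text{ and }G_x\text{ lies in the outer part of a single input arm of }B_x.
\end{equation}

Let $a,b\to x$ be the rule of the arm containing $R$. We show that each of $a$ and $b$ either belongs to $Z$ or has a smaller value of $\tau$ than $x$. By induction on $\tau(x)$, it then follows that $Z$ is spanning.

Suppose that $a'\in\{a,b\}$ satisfies $a'\notin Z$ and $\tau(a')>\tau(x)$. One of the links attached to $R$, say $\Lambda_i$, has its source on an output arm of $B_{a'}$. Let $R'$ be the outer part of that arm. No edge joins $R'$ to the rest of $B_{a'}$ up to step $\tau(x)$. By \eqref{e:normal} applied to $a'$, the only edges of $G$ inside $R^+=R\cup V(\Lambda_i)\cup R'$ are those of $P$.

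Now repeat the comparison with $R^+$ in place of $R$. That is, extend all of $R^+$ to an infinite clique, and keep only the other $q-1$ links. The same induction shows that $P$ and the far cliques generate $e_x$, and hence the whole clique. So $\Gamma$ with the link $\Lambda_i$ removed still has cost $\varphi$. This contradicts the choice of $\Gamma$.
\end{proof}

\section{The proof of Theorem~\ref{t:leaf}(a)}

\begin{proof}[Proof for paths]
Let $H$ be the path on $h$ vertices. The weak saturation number is additive over the components of $F$, so we may assume that $F$ is connected. We test by brute force whether $F$ contains a path $\Pi$ on $3h$ vertices.

Suppose that it does. We claim that $\Pi$ generates $F$. Let $G\supseteq\Pi$ be a connected subgraph of $F$, and let $uv\notin E(G)$ be an edge of $F$ meeting $G$. It suffices to find in $G$ a path on $h-1$ vertices that starts at one of $u,v$ and avoids the other. If both $u$ and $v$ lie on $\Pi$, use the longest of the three segments into which they divide it. Otherwise, follow a shortest path in $G$ from $\{u,v\}$ to $\Pi$, and continue along the longer side of $\Pi$. This proves the claim. Hence $\wsat(F,H)<3h$, and we can compute it by trying all sets of fewer than $3h$ edges.

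Otherwise, a depth-first search tree shows that $F$ has treewidth less than $3h$. A set $E$ of edges generates $F$ if and only if for every $E'$ with $E\subseteq E'\subsetneq E(F)$ some copy of $H$ has exactly one edge outside $E'$. This property is expressible in monadic second-order logic with quantification over edge sets. By the theorem of Arnborg, Lagergren and Seese~\cite{ALS91}, the minimum size of an edge set with a fixed property of this kind can be computed in polynomial time on graphs of bounded treewidth.
\end{proof}

\begin{proof}[Proof for the paw]
Let $W$ be the set of vertices of $F$ that lie in triangles. Call the components of the union of all triangles \emph{clusters}. Let $m$ be the number of edges disjoint from $W$, let $c$ be the number of clusters, and let $d$ be the number of components of $F[W]$. We show that
\[
\wsat(F,H)=m+2c+d.
\]

A triangle generates every edge that meets it, and then every triangle that meets it. So it generates its cluster and all edges meeting that cluster. Take the $m$ edges disjoint from $W$ and one triangle in each component of $F[W]$. In each of the other $c-d$ clusters it suffices to take two edges of a triangle, at a vertex joined to a cluster that has already been generated. This proves the upper bound.

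For the lower bound, note that every added edge meets a triangle that is complete once the edge has been added. So the $m$ edges disjoint from $W$ are initial. No edge of a cluster is added before the step at which the cluster first contains a complete triangle. Hence each cluster contains at least two initial edges.

Similarly, no edge meeting a component of $F[W]$ is added before the step at which this component first contains a complete triangle. Either it contains one from the start, or the paw completed at that step has three initial edges. In both cases we find three initial edges that meet one cluster of the component and belong to no other cluster. This gives one additional edge for each component of $F[W]$.
\end{proof}

\end{document}
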